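# A Short Proof of Honest Coverage for Self-Normalized Confidence Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a self-contained proof of the coverage theorem of Chang and Kuchibhotla for self-normalized confidence sets of $Z$-functionals. No high-dimensional central limit theorem or quantitative Gaussian comparison is assumed. Each observation is embedded in a Wright–Fisher diffusion, after which the Gaussian and bootstrap approximations both follow from one inequality for the second derivatives of the Gaussian measure of a cube. Singular and non-singular correlation matrices are handled by the same argument. We obtain the first bound of the theorem in a stronger form, without its fourth-moment term. The second bound is false as printed because of the exponent on one moment ratio, and we prove it with the smallest exponent for which it holds.

## 1 Introduction

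This paper concerns confidence sets for the root $\theta_0\in\Theta\subseteq\mathbb R^d$ of a moment equation
$$\mathbb E[\psi(Z,\theta_0)]=0_d .$$
Chang and Kuchibhotla (2024), hereafter CK, build such a set by inverting a maximum of studentized statistics, with a bootstrap critical value computed at a preliminary estimator. Their Theorem 1 bounds
$$\mathcal E_n:=\sup_{\alpha\in(0,1)}\big(\mathbb P(\theta_0\notin\widehat{\rm CI}{}^{\rm SeN}_\alpha)-\alpha\big)_+$$
under finitely many moments, and so shows that the set is honest in increasing dimension. Our goal is to prove this theorem from textbook facts. The main ones are Itô's formula, weak existence for stochastic differential equations, and Anderson's inequality.

### 1.1 Literature Review

**The Original Proof and Its Ingredients.** CK use the central limit theorem of Chernozhukov, Chetverikov, Kato and Koike (2022) for general correlation matrices, and that of Chernozhukov, Chetverikov and Koike (2023) for non-singular ones. They also use two Gaussian comparison theorems, from the former paper and from Lopes (2022). These are combined with Nazarov's inequality, the Dvoretzky–Kiefer–Wolfowitz inequality, and two maximal inequalities for heavy-tailed sums.

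**Gaussian Approximation with Unrestricted Covariance.** After Gao and Zhang (2026) improved the rate $n^{-1/4}$ to $n^{-1/3}$, Lopes and Masini (2026) and Chernozhukov, Chetverikov, Kato and Koike (2026) reached $n^{-1/2}$ up to logarithms for light tails. He and Cheng (2026) obtained the sharp rate, and Su and Zhao (2026) study self-normalized sums. The three $n^{-1/2}$ theorems need no moment equivalence, and we do not recover them. Substituting them in CK's proof would sharpen it, but would bring in their third-order estimates. These rest, respectively, on a Helffer–Sjöstrand-type representation, a calibrated dropout interpolation, and an implicit entropy correction.

**Sources of Our Tools.** The normal-cone argument in Lemma B.1 is due to Nazarov (2003). Fang, Koike, Liu and Zhao (2023) extended it to faces of higher codimension, using the divergence theorem. Thin-layer bounds and angle-weighted estimates of this kind also appear in Chernozhukov et al. (2026). Our way of comparing covariance matrices adds an absolute error term to the relative discrepancy of Lopes and Masini (2026). Bounding a boundary probability by the approximation error itself is a standard device; see Chernozhukov et al. (2023).

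Eldan, Mikulincer and Zhai (2020) prove central limit theorems by summing independent martingale embeddings. The Wright–Fisher diffusion is classical, and versions with pair-dependent rates appear in Cuchiero, Larsson and Svaluto-Ferro (2018). We are not aware of an earlier use of this diffusion for Gaussian approximation of maxima.

### 1.2 Main Contributions

**A Proof Using Only Second Derivatives.** We realize the sum through a continuous martingale whose mean quadratic variation is explicit. Itô's formula has no Taylor remainder, so third and fourth derivatives never appear. There is no leave-one-out step and no induction on the sample size.

**One Argument for Four Approximations.** In both the central limit theorem and the bootstrap, the error is a Gaussian Hessian paired with a sum of independent matrices. Lemma B.1 bounds the Hessian, and Lemma B.2, a Chernoff bound, controls the sum. These two lemmas replace the four imported approximation theorems. The two parts of CK's theorem correspond to two choices of one smoothing parameter.

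**A Stronger Bound and a Correction.** In the first part we remove the $n^{-1/4}$ term and improve both remaining rates. In the second part we determine the correct power of the moment ratio $\gamma_q(\delta)$.

### 1.3 Outline

Section 2 recalls the construction and states the results, and Section 3 concludes. Appendix A contains the proofs of the results, and Appendix B proves the two lemmas.

**Notations.** Put $\ell=\log(ed)$. The constant $C$, and the constant implied by $\lesssim$, depend only on $q$ unless stated otherwise. For symmetric matrices, $B[w]=w^\top Bw$, $\langle A,B\rangle={\rm tr}(AB)$, and $\preceq$ is the positive semidefinite order. A vector is *2-sparse* if it has at most two non-zero entries. We say that $B$ is *$(\varepsilon,\eta)$-dominated by $\Sigma$* if
$$|B[w]|\le\varepsilon\,\Sigma[w]+\eta\|w\|_2^2\qquad\text{for all 2-sparse }w .$$
For $Y\sim\mathcal N(0_d,\Sigma)$, we write
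$$u_\Sigma(x,y)=\mathbb P(\|x+Y\|_\infty\le y),\qquad F_\Sigma(y)=u_\Sigma(0_d,y).$$
The operator $\nabla$ acts on $x$.

## 2 Coverage of the Self-Normalized Confidence Set

### 2.1 Construction of the Confidence Set

Split i.i.d. observations $Z_1,\dots,Z_n$ into halves $\mathcal D_1,\mathcal D_2$ of size $m=n/2$. Let $\mu(\theta)$ and $V(\theta)$ be the mean and covariance of $\psi(Z,\theta)$. Let $\bar\psi_1(\theta)$ and $\widehat V_1(\theta)$ be their empirical versions on $\mathcal D_1$, with divisor $m$. An estimator $\widetilde\theta_2$ and a $d\times d$ matrix $Q=\widetilde Q_2$ are computed from $\mathcal D_2$. Define
$$T^{\rm SeN}(\theta)=\max_{j\le d}\frac{\sqrt m\,|(Q\bar\psi_1(\theta))_j|}{(Q\widehat V_1(\theta)Q^\top)_{jj}^{1/2}},\qquad \Gamma(\theta)={\rm Corr}(QV(\theta)Q^\top),\qquad \widehat\Gamma={\rm Corr}(Q\widehat V_1(\widetilde\theta_2)Q^\top).$$
Given the data, draw $W^{\rm b}_1,\dots,W^{\rm b}_n$ independently from $\mathcal N(0_d,\widehat\Gamma)$, and set
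$$\widehat K_\alpha=\inf\Big\{t\ge0:\frac1n\sum_{i=1}^n\mathbf 1(\|W_i^{\rm b}\|_\infty>t)\le\alpha\Big\},\qquad \widehat{\rm CI}{}^{\rm SeN}_\alpha=\{\theta:T^{\rm SeN}(\theta)\le\widehat K_\alpha\}.$$
As is implicit in CK, $V(\theta_0)$ is invertible and $Q$ has no zero row. If a sample variance vanishes, the statistic and the correlation matrix $\widehat\Gamma$ may be defined arbitrarily.

### 2.2 Non-asymptotic Coverage Bounds

For $q>2$ and $\delta>0$, define
$$L_q(\theta)=\sup_{w\ne0}\frac{(\mathbb E|w^\top(\psi(Z,\theta)-\mu(\theta))|^q)^{1/q}}{V(\theta)[w]^{1/2}},\qquad L_q=L_q(\theta_0),\qquad \gamma_q(\delta)=\sup_{\|\theta-\theta_0\|_2\le\delta}\frac{L_q(\theta)}{L_q},$$
$$\phi(\delta)=\sup_{\|\theta-\theta_0\|_2\le\delta}\big\|V(\theta_0)^{-1/2}V(\theta)V(\theta_0)^{-1/2}-I_d\big\|_{\rm op},\qquad p_\delta=\mathbb P(\|\widetilde\theta_2-\theta_0\|_2\ge\delta).$$
We also abbreviate
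$$R_0=\frac{L_q^2\,\ell^3\,d^{2/q}}{n^{1-2/q}},\qquad R=\gamma_q^2(\delta)R_0,\qquad \nu=\frac q{q+2}\wedge\frac q{2(q-2)} .$$
Theorem 1 of CK asserts that
$$\mathcal E_n\le C\frac{L_4\ell^{5/4}}{n^{1/4}}+C\gamma_q(\delta)R_0^{q/(2q+2)}+C\log(en)\sqrt{\phi(\delta)}+p_\delta. \tag{1}$$
If $q\ge4$ and $\lambda_{\min}(\Gamma(\theta_0))\ge\lambda_\circ>0$ almost surely, it also asserts that, with $C=C(q,\lambda_\circ)$,
$$\mathcal E_n\le C\log^2(en)\,\gamma_q(\delta)R_0^{\nu}+C\log^2(en)\,\phi(\delta)+p_\delta. \tag{2}$$
We prove the following.

**Theorem 1.** *For $q>2$ there is $C=C(q)$ such that, for every $\delta>0$,*
$$\mathcal E_n\le C\sqrt R\,\log^{3/2}(e+1/R)+C\ell\,\phi(\delta)+p_\delta. \tag{3}$$
*If $q\ge4$ and $\lambda_{\min}(\Gamma(\theta_0))\ge\lambda_\circ>0$ almost surely, then, with $C=C(q,\lambda_\circ)$,*
$$\mathcal E_n\le C\log^2(en)\,R^{\nu}+C\ell\,\phi(\delta)+p_\delta. \tag{4}$$

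Inequality (3) implies (1). Indeed, $\gamma_q(\delta)\ge1$ gives $R^{q/(2q+2)}\le\gamma_q(\delta)R_0^{q/(2q+2)}$, so (1) is trivial unless $R\le1$ and $\phi(\delta)\le1$. In that case $\ell\lesssim\log(en)$ and $\sqrt R\log^{3/2}(e+1/R)\lesssim R^{q/(2q+2)}$.

In the same way, (4) implies (2) with $\gamma_q(\delta)^{2\nu}$ in place of $\gamma_q(\delta)$, where $1<2\nu\le3/2$. The change affects only the constant when $\gamma_q(\delta)$ is bounded, as it is in CK's applications. It cannot be avoided in general.

**Proposition 1.** *Let $q\ge4$ and $a<2\nu$. Inequality (2) fails if $\gamma_q(\delta)$ is replaced by $\gamma_q(\delta)^a$, even for $d=2$ and $\lambda_\circ=1$. In particular, it fails for $a=1$.*

The printed exponent appears to be a slip. CK's own derivation produces the factor $\gamma_q(\delta)^{2q/(q+2)}$, which is at least as large as ours.

Their split-normalized set replaces $\widehat V_1(\theta)$ by $\widehat V_1(\widetilde\theta_2)$ in the statistic. It needs no separate argument.

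**Theorem 2.** *The bounds (3) and (4) also hold for the split-normalized set, under the same conditions.*

## 3 Conclusions

The moment assumption of CK holds in every direction. It therefore controls the relative error in the variance of a difference of two highly correlated coordinates, which is what the Hessian of a Gaussian cube probability requires. A continuous embedding makes this Hessian the only derivative to be estimated. We have not tried to optimize the logarithmic factors in (3) and (4).

## A Proofs of Theorems

Besides Itô's formula, we use three classical facts.

- **Anderson's inequality** (Anderson, 1955). If $\Sigma\preceq\Sigma'$, a symmetric convex set has at least as much mass under $\mathcal N(0_d,\Sigma)$ as under $\mathcal N(0_d,\Sigma')$.
- **Weak existence** (Karatzas and Shreve, 1991, Theorem 5.4.22). A stochastic differential equation with bounded continuous coefficients and a fixed starting point has a weak solution.
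- **The heat equation.** Along a smooth path of positive definite matrices, $\partial_tu_{\Sigma_t}=\frac12\langle\dot\Sigma_t,\nabla^2u_{\Sigma_t}\rangle$.

### A.1 Proof of Theorem 1

We deduce the theorem from two propositions on sums, which are proved afterwards. Let $\xi_1,\dots,\xi_m$ be centered and i.i.d., and let $S=\sum_i\xi_i$. Suppose that $\Gamma={\rm Var}(S)$ is a correlation matrix with $\Gamma\succeq\lambda I_d$, $\lambda\in[0,1]$. Suppose also that, for some $\kappa\le1/d$,
$$m\,\mathbb E|w^\top\xi_1|^q\le\kappa\,\Gamma[w]^{q/2}\qquad\text{for all }w\in\mathbb R^d. \tag{A.1}$$
Set
$$\beta=(d\kappa)^{1/q},\qquad \tau=d^{1/q}\big(\kappa^{1/(q-2)}\vee\kappa^{2/q}\big),\qquad \Lambda=\sqrt{8\log(e/\kappa)} .$$
Here $\beta$ bounds the typical size of the largest summand, and summands of size $O(\tau)$ carry most of the variance. Jensen's inequality gives $\kappa\ge m^{1-q/2}$, so
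$$m^{-1/2}\le\tau\le\beta\le1,\qquad \ell\le\Lambda^2\lesssim\log(em),\qquad d^2e^{-\Lambda^2/2}\le\tau^2. \tag{A.2}$$
Fix any $\sigma\ge C_0\tau\Lambda^3$, where $C_0=C_0(q)\ge1$ is chosen in the proof of Proposition A.1. Put
$$\Delta=\sigma\Lambda\sqrt\ell+\frac{\beta^2\Lambda^4}{\sqrt{\lambda+\sigma^2}}+(\beta^2\Lambda^4)^{q/(q+2)} .$$

**Proposition A.1.** $\ \sup_y|\mathbb P(\|S\|_\infty\le y)-F_\Gamma(y)|\lesssim\Delta$.

**Proposition A.2.** *Let $\widehat\Sigma=\sum_i\xi_i\xi_i^\top-SS^\top/m$. With probability at least $1-C\Delta$,*
$$\max_j|\widehat\Sigma_{jj}-1|\le C\Delta/\ell\qquad\text{and}\qquad F_{{\rm Corr}(\widehat\Sigma)}(y)\le F_\Gamma(y)+C\Delta\quad\text{for all }y .$$

**Reduction to the propositions.** Write $\phi=\phi(\delta)$. We may assume $R\le1/2$ and $\phi\le1/2$. Condition on $\mathcal D_2$ and, at the cost of $p_\delta$, suppose $\|\widetilde\theta_2-\theta_0\|_2<\delta$. For $\theta\in\{\theta_0,\widetilde\theta_2\}$ and $Z_i\in\mathcal D_1$, the vectors
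$$\xi_i=m^{-1/2}\,{\rm diag}(QV(\theta)Q^\top)^{-1/2}\,Q\big(\psi(Z_i,\theta)-\mu(\theta)\big)$$
satisfy (A.1) with $\Gamma=\Gamma(\theta)$ and $\kappa=(\gamma_q(\delta)L_q)^qm^{1-q/2}$. For this choice, $R\le\beta^2\ell^3\le2R$, and so $\kappa\le1/d$.

We have $(1-\phi)V(\theta_0)\preceq V(\widetilde\theta_2)\preceq(1+\phi)V(\theta_0)$. Hence at both points we can take $\lambda=0$ for (3) and $\lambda=\lambda_\circ/3$ for (4). With $F=F_{\Gamma(\theta_0)}$, Anderson's inequality and Lemma B.1(c) also give
$$F_{\Gamma(\widetilde\theta_2)}(y)\le F\Big(y\sqrt{\tfrac{1+\phi}{1-\phi}}\Big)\le F(y)+C\ell\phi .$$

Let $\Delta'=\Delta+\ell\phi$, which we may assume small. By Proposition A.2 at $\widetilde\theta_2$,
$$F_{\widehat\Gamma}\le F+C\Delta'\quad\text{with probability at least }1-C\Delta'. \tag{A.3}$$
At $\theta_0$, the statistic is $T=\max_j|S_j|/\widehat\Sigma_{jj}^{1/2}$. By Proposition A.2, $T\le(1+C\Delta'/\ell)\|S\|_\infty$ with probability at least $1-C\Delta'$. Proposition A.1 and Lemma B.1(c) then give $\mathbb P(T>y)\le1-F(y)+C\Delta'$. Since $F$ is continuous,
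$$\mathbb P(F(T)\ge x)\le1-x+C\Delta'\qquad\text{for all }x\le1. \tag{A.4}$$

The variables $F_{\widehat\Gamma}(\|W^{\rm b}_i\|_\infty)$ are i.i.d. uniform and independent of the data. Their order statistic of rank $k=n-\lfloor\alpha n\rfloor$ is $U=F_{\widehat\Gamma}(\widehat K_\alpha)$, so
$$\mathbb E[1-U]=1-\frac k{n+1}\le\alpha+\frac1n .$$
If $T>\widehat K_\alpha$, then $F_{\widehat\Gamma}(T)\ge U$. By (A.3), (A.4) and $1/n\le\tau\le\Delta$,
$$\mathbb P(T>\widehat K_\alpha)\le\mathbb P\big(F(T)\ge U-C\Delta'\big)+C\Delta'\le\alpha+C\Delta'.$$
Therefore $\mathcal E_n\le C(\Delta\wedge1)+C\ell\phi+p_\delta$. It remains to choose $\sigma$.

**Proof of (3).** The ratio $\tau/\beta$ is a positive power of $\kappa$, so $\tau\Lambda^2\lesssim\beta$. Thus $\sigma=C\beta\Lambda$ is admissible, and it gives $\Delta\wedge1\lesssim\beta\Lambda^3$. Now use $\beta^2\ell^3\le2R$ and
$$\Lambda^2=8\ell+8q\log(1/\beta)\lesssim\ell\log(e+1/R).$$

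**Proof of (4).** Take $\sigma=C_0\tau\Lambda^3$. For $q\ge4$ we have $\tau\le\beta^{q/(q-2)}$, so (A.2) yields
$$\Delta\lesssim\log^2(en)\big(R^{q/(2(q-2))}+\lambda_\circ^{-1/2}R+R^{q/(q+2)}\big).\qquad\square$$

**Preliminaries for the propositions.** We may assume that $\Delta$ is below a small constant, so that $\sigma\le1$. Let $r=2\wedge(q/2)$. For all $w$ and $z>0$,
$$\begin{gathered}m\,\mathbb E\|\xi_1\|_\infty^q\le\beta^q,\qquad \big(m\,\mathbb E|w^\top\xi_1|^{2r}\big)^{1/r}\le\tau\,\Gamma[w],\\ m\,\mathbb E\big[\xi_1\xi_1^\top\mathbf 1(\|\xi_1\|_\infty>z)\big]\preceq\kappa^{2/q}(\beta/z)^{q-2}\,\Gamma .\end{gathered} \tag{A.5}$$
The first bound is (A.1) summed over coordinates. The second follows directly from (A.1) if $q\le4$, and by interpolating between the second and $q$-th moments if $q>4$. The third follows from Hölder's inequality and $m\,\mathbb P(\|\xi_1\|_\infty>z)\le(\beta/z)^q$. Only upper bounds on second and $q$-th moments were used. By convexity, (A.5) therefore also holds for $D/2$, where $D=\xi_1-\xi_2$.

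By (A.2), a centered Gaussian vector $Y$ with variances at most $h^2$ satisfies
$$\mathbb P(\|Y\|_\infty>h\Lambda)\le2\tau^2. \tag{A.6}$$
Finally, let $\omega$ and $v$ be as in Lemma B.1. Part (a) of that lemma and $\tau^2\le\sigma/\Lambda$ give
$$\omega(h)\lesssim\frac{h\sqrt\ell}{\Lambda\sqrt v}\qquad\text{for }h\ge\sigma,\ v\le2. \tag{A.7}$$

**Proof of Proposition A.1.** We may assume that the law $\pi$ of $\xi_1$ has finite support. To see this, write $\xi_1$ as an injective linear image of an isotropic vector. Approximate that vector in $L^q$ by finitely valued vectors, recentered and whitened. This preserves $\Gamma$, and (A.1) holds with $\kappa+o(1)$. The bound passes to the limit because $F_\Gamma$ is continuous and all parameters are continuous in $\kappa$.

*Step 1: the embedding.* Let $\tau_1=2\cdot4^{1/(q-2)}\tau$. Since $\kappa^{2/q}\beta^{q-2}\le\tau^{q-2}$, (A.5) for $D/2$ gives
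$$\tfrac m2\,\mathbb E\big[DD^\top\mathbf 1(\|D\|_\infty>\tau_1)\big]\preceq\tfrac12\Gamma. \tag{A.8}$$
Define the rate $c(x)=1$ if $\|x\|_\infty\le\tau_1$, and $c(x)=q$ otherwise. The higher rate removes large differences early, while much Gaussian smoothing remains. For $x$ in the support of $\pi$, consider the system
$$dp_x=\sum_{x'\ne x}\sqrt{c(x-x')\,p_xp_{x'}}\;dW_{xx'},\qquad p_x(0)=\pi(x).$$
Here $W_{x'x}=-W_{xx'}$, and distinct unordered pairs carry independent standard Brownian motions.

Replacing each $p_x$ by $(p_x)_+\wedge1$ in the coefficients gives a weak solution. Itô's formula shows that $(-p_x)_+^3$ stays zero, and antisymmetry keeps $\sum_xp_x=1$. So $p(t)$ is a probability vector and a martingale, and it solves the original system.

For $x\ne x'$, the product $p_xp_{x'}$ has drift $-c(x-x')p_xp_{x'}$. Writing $s=e^{-t}$ from now on, we obtain
$$\mathbb E\sum_{x,x'}p_x(t)p_{x'}(t)\,g(x-x')=\mathbb E\big[s^{c(D)}g(D)\big]\qquad\text{whenever }g(0_d)=0. \tag{A.9}$$
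The martingale $\sum_xx\,p_x(t)$ starts at $0_d$, and its quadratic variation has density
$$A(t)=\tfrac12\sum_{x,x'}p_x(t)p_{x'}(t)\,c(x-x')\,(x-x')(x-x')^\top .$$

Take $m$ independent copies of this construction, with densities $A_i(t)$, and let $M_t$ be the sum of the $m$ martingales. Define
$$\Sigma_t=\sigma^2I_d+\tfrac m2\,\mathbb E\big[s^{c(D)}DD^\top\big],\qquad H(t,y)=\mathbb E\,u_{\Sigma_t}(M_t,y).$$
Then $H(0,\cdot)=F_{\Gamma+\sigma^2I_d}$, and $\dot\Sigma_t=-m\,\mathbb EA(t)$ by (A.9). Itô's formula and the heat equation give
$$\partial_tH(t,y)=\tfrac12\,\mathbb E\big\langle B_t,\nabla^2u_{\Sigma_t}(M_t,y)\big\rangle,\qquad B_t=\sum_{i=1}^m\big(A_i(t)-\mathbb EA_i(t)\big). \tag{A.10}$$

By (A.8), $\sigma^2I_d+\frac s2\Gamma\preceq\Sigma_t\preceq\sigma^2I_d+s\Gamma$. Hence Lemma B.1 applies to $\Sigma_t$ with
$$v=\sigma^2+s/2,\qquad \underline\sigma^2=\sigma^2+\lambda s/2 .$$
For 2-sparse $w$ we have $\Gamma[w]\le2\|w\|_2^2$, and therefore $\Gamma[w]\le2\Sigma_t[w]/v$.

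*Step 2: the size of $B_t$.* Split $A(t)=A'+A''$, where $A'$ collects the pairs with $\|x-x'\|_\infty\le z:=\tau_1\vee s\beta$. The diagonal entries of $A'$ are at most $qz^2/2$. Jensen's inequality for the weights $p_xp_{x'}$, together with (A.9) and (A.5), gives
$$\big(m\,\mathbb E(A'[w])^r\big)^{1/r}\lesssim s^{1/r}\tau\,\Gamma[w]\le\sqrt s\,\tau\,\Gamma[w].$$
So Lemma B.2 applies to the copies of $A'$. Every pair in $A''$ has rate $q$, so
$$m\,\mathbb E\max_jA''_{jj}\lesssim s^q\,m\,\mathbb E\big[\|D\|_\infty^2\mathbf 1(\|D\|_\infty>s\beta)\big]\lesssim s^q\beta^q(s\beta)^{2-q}=s^2\beta^2 .$$
Also $0\le A''[w]\le2\|w\|_2^2\max_jA''_{jj}$ for 2-sparse $w$. Adding the two parts, we find that $B_t$ is
$$\Big(C\zeta\,\frac{\tau\Lambda\sqrt s}{v},\ \ C\zeta\,\tau^2\Lambda^2+\eta\Big)\text{-dominated by }\Sigma_t, \tag{A.11}$$
where $\zeta,\eta\ge0$ are random, $\mathbb E(\zeta-6)_+\lesssim\tau^2$, and $\mathbb E\eta\lesssim s^2\beta^2\Lambda^2$.

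*Step 3: integration.* Let $t_*=\Lambda^2$ and
$$\rho=\sup_{t\le t_*,\ y>0}|H(t,y)-H(0,y)|.$$
Evaluate $\omega$ with covariance $\Sigma_t$ at $(M_t,y)$. Then $\omega\le2$, and $\mathbb E\omega(h)\le H(t,y+16h/\Lambda)-H(t,y)+\tau^2$. Compare with time $0$ and apply Lemma B.1(a). For $h\ge\sigma$, this gives
$$\mathbb E[\zeta\omega(h)]\le6\,\mathbb E\omega(h)+2\,\mathbb E(\zeta-6)_+\lesssim h\sqrt\ell/\Lambda+\rho .$$
Now apply Lemma B.1(b) in (A.10), with the constants in (A.11). Use the last display for the two terms containing $\zeta$, and (A.7) for the term containing $\eta$. Since $\underline\sigma\ge\sigma$,
$$|\partial_tH|\lesssim\frac{\tau\Lambda^3\sqrt s}{v}\Big(\frac{\sqrt{v\ell}}\Lambda+\rho\Big)+\frac{\tau^2\Lambda^4}{\sigma^2}\Big(\frac{\sigma\sqrt\ell}\Lambda+\rho\Big)+\frac{s^2\beta^2\Lambda^3\sqrt\ell}{\underline\sigma\sqrt v}.$$
We have $s\le2v$, $\int_0^\infty(\sqrt s/v)\,dt\lesssim1/\sigma$, and $\underline\sigma\sqrt v\ge\frac s2\sqrt{\lambda+\sigma^2}$. Integrating over $[0,t_*]$ and using $\tau\Lambda^3\le\sigma$ gives
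$$\rho\le C\,\frac{\tau\Lambda^3}\sigma\,\rho+C\Delta,$$
where $C$ does not depend on $C_0$. Choosing $C_0\ge2C$ yields $\rho\lesssim\Delta$.

*Step 4: the endpoints.* Given the diffusions, draw each $\xi_i$ independently from the $i$-th copy of $p(t_*)$. Since $\mathbb Ep(t_*)=\pi$, these vectors are i.i.d. with law $\pi$. Their sum $S$ has conditional mean $M_{t_*}$, and (A.9) gives
$$\mathbb E\|S-M_{t_*}\|_2^2\le de^{-t_*}\le\tau^4 .$$
The diagonal entries of $\Sigma_{t_*}$ are at most $2\sigma^2$. By Chebyshev's inequality and (A.6), outside an event of probability $3\tau^2$, $\|S\|_\infty$ is within $3\sigma\Lambda$ of a variable with distribution function $H(t_*,\cdot)$. Likewise, $H(0,\cdot)$ and $F_\Gamma$ can be coupled within $\sigma\Lambda$ outside an event of probability $2\tau^2$. By Lemma B.1(c), the distance to be bounded is at most
$$\rho+C\sigma\Lambda\sqrt\ell+5\tau^2\lesssim\Delta.\qquad\square$$

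**Proof of Proposition A.2.** For $z\ge\beta$, let $\Sigma^{(z)}=\sum_i\xi_i\xi_i^\top\mathbf 1(\|\xi_i\|_\infty\le z)$. By (A.5), $0\preceq\Gamma-\mathbb E\Sigma^{(z)}\preceq\tau\Gamma$. In Lemma B.2 we have $\zeta\le7$ with probability at least $1-C\tau^2$, and then
$$\Sigma^{(z)}-\Gamma\ \text{ is }\ (8\tau\Lambda,\,14z^2\Lambda^2)\text{-dominated by }\Gamma. \tag{A.12}$$
Define $z_*$ by $(\beta/z_*)^q=z_*^2\Lambda^4$. The common value is $(\beta^2\Lambda^4)^{q/(q+2)}\le\Delta$, so $z_*\ge\beta$. By Markov's inequality, Proposition A.1 and (A.6), the following hold with probability at least $1-C\Delta$:
$$\text{(A.12) for }z\in\{\beta,z_*\},\qquad \max_i\|\xi_i\|_\infty\le z_*,\qquad \|S\|_\infty\le\Lambda .$$
Fix such a sample. Then $\widehat\Sigma=\Sigma^{(z_*)}-SS^\top/m$ and $\|S\|_\infty^2/m\le\tau^2\Lambda^2\le\sigma^2$. Hence
$$|\widehat\Sigma_{jj}-1|\lesssim\tau\Lambda+z_*^2\Lambda^2\lesssim\Delta/\ell,$$
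which is the first claim.

Add an independent $\mathcal N(0_d,SS^\top/m+\sigma^2I_d)$ vector to a $\mathcal N(0_d,\widehat\Sigma)$ vector. The covariance of the sum is at least $\Sigma^{(\beta)}+\sigma^2I_d$. By the first claim, (A.6) and Anderson's inequality,
$$F_{{\rm Corr}(\widehat\Sigma)}(y)\le F_{\Sigma^{(\beta)}+\sigma^2I_d}(y')+2\tau^2,\qquad y'=(1+C\Delta/\ell)\,y+2\sigma\Lambda. \tag{A.13}$$

Let $B=\Sigma^{(\beta)}-\Gamma$ and $\Sigma_t=\Gamma+tB+\sigma^2I_d$ for $0\le t\le1$. Since $\Gamma[w]\le\Sigma_t[w]+|B[w]|$ and $\Delta$ is small, (A.12) shows that $B$ is $(16\tau\Lambda,28\beta^2\Lambda^2)$-dominated by $\Sigma_t$. Lemma B.1 applies with $v=1/2$ and $\underline\sigma^2=(1-t)\lambda+\sigma^2$. Together with the heat equation and (A.7), it gives
$$|\partial_tF_{\Sigma_t}(y')|\lesssim\tau\Lambda^3+\frac{\beta^2\Lambda^4}{\sqrt{(1-t)(\lambda+\sigma^2)}} .$$
Integrating shows that the right side of (A.13) is at most $F_{\Gamma+\sigma^2I_d}(y')+C\Delta$. By Anderson's inequality and Lemma B.1(c), this is at most $F_\Gamma(y)+C\Delta$. $\square$

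### A.2 Proof of Theorem 2

The form of the statistic was used only to show that $T\le(1+C\Delta'/\ell)\|S\|_\infty$ with probability at least $1-C\Delta'$. For the split-normalized statistic, this follows from the first claim of Proposition A.2 at $\widetilde\theta_2$ and from $V(\widetilde\theta_2)\succeq(1-\phi)V(\theta_0)$. $\square$

### A.3 Proof of Proposition 1

Let $Z=(g_1,g_2,J)$ have independent entries, with $g_1,g_2$ standard normal. Let $J=\pm\sqrt{2n}$ with probability $1/(4n)$ each, and $J=0$ otherwise. On $\Theta=\mathbb R^2$, define
$$\psi(Z,0_2)=(g_1,g_2)^\top,\qquad \psi(Z,\theta)=\theta+2^{-1/2}(g_1+J,\ g_1-J)^\top\quad\text{for }\theta\ne0_2 .$$
Take $Q=I_2$, $\widetilde\theta_2=(1,0)^\top$ and $\delta=2$. Then $\theta_0=0_2$, $V\equiv I_2$ and $\phi(\delta)=p_\delta=0$. Moreover, $L_q$ is constant and $\gamma_q(\delta)\asymp n^{1/2-1/q}$. The proposed bound is of order $n^{(1-2/q)(a/2-\nu)}\log^2n$, which tends to zero.

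With probability at least $3/4$, every $J$ in $\mathcal D_1$ vanishes. On this event all entries of $\widehat\Gamma$ equal one, so $\widehat K_{1/2}$ converges in probability to the median of $|g_1|$. The statistic at $\theta_0$ is independent of this event. It converges in law to $|g_1|\vee|g_2|$, which exceeds that median with probability $3/4$. Hence
$$\liminf_{n\to\infty}\mathcal E_n\ge\frac9{16}-\frac12>0.\qquad\square$$

## B Useful Lemmas

In this appendix $\Lambda\ge1$ is arbitrary, and all constants are universal.

**Lemma B.1.** *Let $\Sigma\succeq\underline\sigma^2I_d$ with $\underline\sigma>0$, and suppose its diagonal entries lie in $[v,8v]$. Write $u=u_\Sigma$. For $x\in\mathbb R^d$ and $y>0$, set*
$$\omega(h)=u(x,y+16h/\Lambda)-u(x,y)+d^2e^{-\Lambda^2/2}.$$

*(a) We have $\partial_yu(x,y)\lesssim\sqrt{\ell/v}$.*

*(b) If $B$ is $(\varepsilon,\eta)$-dominated by $\Sigma$, then*
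$$|\langle B,\nabla^2u(x,y)\rangle|\lesssim\Lambda^2\Big(\varepsilon\,\omega(\sqrt v)+\frac\eta{\underline\sigma^2}\,\omega(\underline\sigma)\Big).$$

*(c) For every correlation matrix $\Gamma$, the function $F_\Gamma$ is continuous, and for $y,\varepsilon,h\ge0$,*
$$F_\Gamma((1+\varepsilon)y+h)\le F_\Gamma(y)+C(\varepsilon\ell+h\sqrt\ell).$$

*Proof.* Let $K=[-y,y]^d$, and let $\varphi$ be the density of $Y\sim\mathcal N(0_d,\Sigma)$. Below, $a$ and $b$ range over the $2d$ signed coordinate vectors, with $b\ne\pm a$. For $I=\{a\}$ or $I=\{a,b\}$, let $f_I$ be the integral of $\varphi(z-x)$ over the face
$$K_I=\{z\in K:a^\top z=y\text{ for all }a\in I\}.$$
Put $t_a=y-a^\top x$, and let $\varrho_{ab}$ be the correlation of $a^\top Y$ and $b^\top Y$.

*Step 1: the mass of the faces.* Call $I$ *near* if $t_a^2\le\Lambda^2\Sigma[a]$ for all $a\in I$. For near $I$, consider the points
$$z+\Sigma w,\qquad z\in{\rm relint}\,K_I,\qquad w=\sum_{a\in I}\alpha_aa,\qquad 0<\alpha_a<\frac1{\Lambda\sqrt v}.$$
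We have $w^\top(z'-z)\le0$ for all $z'\in K$. So $z$ is the projection of $z+\Sigma w$ onto $K$ in the inner product given by $\Sigma^{-1}$. These points are therefore distinct for distinct $(I,z,\alpha)$, and they lie outside $K$. Their maximum norm is at most $y+16\sqrt v/\Lambda$.

The map $(z,\alpha)\mapsto z+\Sigma w$ has Jacobian $\det(a^\top\Sigma a')_{a,a'\in I}$. Moreover,
$$\varphi(z+\Sigma w-x)=\varphi(z-x)\exp\Big(-\sum_{a\in I}\alpha_at_a-\tfrac12\Sigma[w]\Big)\gtrsim\varphi(z-x).$$
Integrating over $(z,\alpha)$ and summing over $I$ gives
$$\sum_{I\text{ near}}\frac{\det(a^\top\Sigma a')_{a,a'\in I}}{(\Lambda\sqrt v)^{|I|}}\,f_I\lesssim\omega(\sqrt v).$$

If $I$ is not near, bound $f_I$ by the density of $(a^\top Y)_{a\in I}$ at $(t_a)_{a\in I}$. For such faces, each of $\sqrt vf_a$, $|t_a|f_a/\Lambda$ and $v(1-\varrho_{ab}^2)f_{ab}$ is at most $e^{-\Lambda^2/2}$. Altogether,
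$$\sqrt v\sum_af_a\lesssim\Lambda\,\omega(\sqrt v),\qquad v\sum_{\{a,b\}}(1-\varrho_{ab}^2)f_{ab}\lesssim\Lambda^2\omega(\sqrt v), \tag{B.1}$$
$$\sum_a|t_a|f_a\lesssim\Lambda\sqrt v\sum_af_a+\Lambda de^{-\Lambda^2/2}. \tag{B.2}$$

Next apply (B.1) with covariance $\underline\sigma^2I_d$ and center $x+Y'$, where $Y'\sim\mathcal N(0_d,\Sigma-\underline\sigma^2I_d)$. Averaging over $Y'$ restores the face integrals and cube probabilities of $\Sigma$. Thus
$$\underline\sigma\sum_af_a\lesssim\Lambda\,\omega(\underline\sigma),\qquad \underline\sigma^2\sum_{\{a,b\}}f_{ab}\lesssim\Lambda^2\omega(\underline\sigma). \tag{B.3}$$

*Step 2: proof of (a) and (c).* Since $\partial_yu=\sum_af_a$, part (a) follows from (B.1) with $\Lambda=2\sqrt\ell$, for which $\omega\le2$. Apply (a) to $\Gamma+\underline\sigma^2I_d$ and let $\underline\sigma\to0$. This shows that $F_\Gamma$ is $C\sqrt\ell$-Lipschitz. A union bound also gives $F_\Gamma'(y)\le de^{-y^2/2}$ almost everywhere. Hence $yF'_\Gamma(y)\lesssim\ell$, and (c) follows by integration.

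*Step 3: proof of (b).* The divergence theorem on $K$ and on $K_a$ gives
$$\nabla u=-\sum_af_a\,a,\qquad h^\top\nabla f_a=-\sum_b(b^\top h)f_{ab}\quad\text{for }h\perp a .$$
Differentiating under the integral gives $(\Sigma a)^\top\nabla f_a=t_af_a$. Write $Ba=(B[a]/\Sigma[a])\,\Sigma a+h$, so that $h\perp a$. Then
$$\langle B,\nabla^2u\rangle=-\sum_a(Ba)^\top\nabla f_a=-\sum_a\frac{B[a]}{\Sigma[a]}\,t_af_a+\sum_{\{a,b\}}k_{ab}f_{ab}.$$
With $\bar a=a/\Sigma[a]^{1/2}$ and $\bar b=b/\Sigma[b]^{1/2}$, the coefficients are
$$\begin{aligned}k_{ab}&=2a^\top Bb-a^\top\Sigma b\,\big(B[\bar a]+B[\bar b]\big)\\&=\tfrac12\sqrt{\Sigma[a]\Sigma[b]}\,\Big((1-\varrho_{ab})B[\bar a+\bar b]-(1+\varrho_{ab})B[\bar a-\bar b]\Big).\end{aligned}$$
We have $\Sigma[\bar a\pm\bar b]=2(1\pm\varrho_{ab})$ and $\|\bar a\pm\bar b\|_2^2\le2/v$. Domination therefore gives $|k_{ab}|\lesssim\varepsilon v(1-\varrho_{ab}^2)+\eta$. Consequently,
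$$|\langle B,\nabla^2u\rangle|\lesssim\Big(\varepsilon+\frac\eta v\Big)\sum_a|t_a|f_a+\varepsilon v\sum_{\{a,b\}}(1-\varrho_{ab}^2)f_{ab}+\eta\sum_{\{a,b\}}f_{ab}.$$
Bound the terms containing $\varepsilon$ by (B.1) and (B.2). Bound those containing $\eta$ by (B.2), (B.3) and $\underline\sigma^2\le8v$. This proves (b). $\square$

**Lemma B.2.** *Let $A_1,\dots,A_m$ be i.i.d. positive semidefinite matrices with diagonal entries at most $z^2$, where $z>0$. Suppose that, for some $r\in[1,2]$, $\varepsilon\ge0$ and $\Gamma\succeq0$,*
$$\big(m\,\mathbb E(A_1[w])^r\big)^{1/r}\le\varepsilon\,\Gamma[w]\qquad\text{for all }w.$$
*Then $B=\sum_i(A_i-\mathbb EA_i)$ is $(\zeta\varepsilon\Lambda,\,2\zeta z^2\Lambda^2)$-dominated by $\Gamma$, for a random $\zeta\ge0$ with $\mathbb E(\zeta-6)_+\lesssim d^2e^{-\Lambda^2}$.*

*Proof.* Let $N=\varepsilon\Lambda\Gamma+2z^2\Lambda^2I_d$, and let $\zeta$ be the supremum of $|B[w]|/N[w]$ over 2-sparse $w\ne0$. Fix such a $w$. The variables $X_i=\Lambda^2A_i[w]/N[w]$ lie in $[0,1]$, and $m\,\mathbb EX_1^r\le\Lambda^r\le\Lambda^2$. Since $e^{\pm X_i}\le1\pm X_i+X_i^r$,
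$$\mathbb E\exp\big(\pm\Lambda^2B[w]/N[w]\big)\le e^{\Lambda^2},\qquad\text{so}\qquad \mathbb P\big(|B[w]|>xN[w]\big)\le2e^{-(x-1)\Lambda^2}.$$
In each coordinate plane, choose an $N$-orthonormal basis $w_1,w_2$. If $|B[w]|\le xN[w]$ for $w\in\{w_1,w_2,w_1+w_2\}$, then $|w_1^\top Bw_2|\le2x$. It follows that $|B[w]|\le3xN[w]$ on the whole plane. When $d=1$, a single vector suffices. A union bound gives $\mathbb P(\zeta>3x)\le6d^2e^{-(x-1)\Lambda^2}$, and integrating over $x\ge2$ completes the proof. $\square$
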